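\documentclass[a4paper,11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}

\title[Contiguous relations and spherical inversion on $G_2$]
{Contiguous relations and spherical inversion for the small $K$-types of the split group $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E45, 43A90}
\keywords{small $K$-type, spherical transform, contiguous relation}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ia}{\sqrt{-1}\mathfrak{a}^*}
\newcommand{\iR}{\sqrt{-1}\mathbb{R}}
\newcommand{\Ss}{\varSigma_{\mathrm{short}}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\calclayout
\allowdisplaybreaks[3]

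\begin{document}
\begin{abstract}
The seven-dimensional representation of the split group $G_2$ yields contiguous relations between the elementary spherical functions for its two non-trivial small $K$-types. We use them to deduce the inversion formula of Oda and Shimeno, residual term included, from the inversion formula for zonal spherical functions.
\end{abstract}

\maketitle

\section{Introduction}

The spherical transform on a Riemannian symmetric space $G/K$ is inverted by integration against $|c(\lambda)|^{-2}d\lambda$. This theorem of Harish-Chandra has a short proof due to Rosenberg (cf.\ \cite{R}, \cite[Ch.~IV]{Hel}). For a non-trivial $K$-type the spectrum may have further components of lower dimension, and the general theory which accounts for them is much deeper (cf.\ \cite{HC,A,BS}).

Oda and Shimeno \cite{OS1} express the elementary spherical functions for small $K$-types by Heckman--Opdam hypergeometric functions. Their result covers every simple group and every small $K$-type except $\pi_2$, the second of the two non-trivial small $K$-types $\pi_1,\pi_2$ of the split group $G_2$. In \cite[Theorem~3.5]{OS2} they obtain the inversion formula for $\pi_2$, which has a one-dimensional residual spectrum. They start from Arthur's inversion theorem for general $K$-types \cite[Ch.~III, Theorem~3.2]{A}. They then move an integral of Harish-Chandra series through four regions of a Weyl chamber and reassemble the residues into spherical functions.

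In this paper we prove the same formula from the zonal inversion formula. The spherical functions for $\pi_1$ are rescaled zonal spherical functions, up to an elementary factor. We show that multiplication by the positive function
\[
q=2+\sum_{\gamma\,:\,\text{short root}}e^{\gamma}
\]
carries an elementary spherical function for either of $\pi_1,\pi_2$ to a combination of seven for the other. To expand a function $f$ for $\pi_2$, we expand $f/q$ for $\pi_1$ and multiply by $q$. The residual term appears when a single integral is translated by a short root. Thus a calculation with one finite-dimensional representation replaces Arthur's theorem. We do not use the Plancherel theorem for $G$ or any fact about discrete series. The Harish-Chandra series are needed only for generic $\lambda$ and are never integrated, so their singularities and growth in $\lambda$ play no role.

Several ingredients come from earlier work. The reduction of $\pi_1$ to the trivial $K$-type is contained in \cite[Theorem~1.6 and \S2]{OS1}. We compute the $c$-function and the residue of the Plancherel density as in \cite{OS2}, and, as there, we move a residual integral along a singular line. Proofs of these steps are included. Tensoring with a finite-dimensional representation is a standard device (cf.\ \cite{Z}). Vogan and Wallach \cite{VW} use it to obtain difference equations for intertwining operators, and Koelink, van Pruijssen, and Rom\'an \cite{KPR} to obtain recurrences for matrix spherical functions. The idea of proving an inversion formula by difference operators in $\lambda$ is due to Cherednik \cite{Che}, who treats the zonal transform and Opdam's transform. Our relations have the shape of Chalykh's quasi-minuscule difference equation (cf.\ \cite{Cha,DE}), but they connect two different $K$-types. Finally, the radial Casimir operator for $\pi_2$ is, after conjugation and rescaling, the $AG_2$ Hamiltonian with parameter $-\frac12$. Feigin and Vrabec \cite{FV1,FV2} construct a differential intertwiner and bispectral difference operators for the $AG_2$ system; we do not use these.

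Section~2 states the classical results that we quote. In Section~3 we prove the contiguous relations (Theorem~\ref{thm:contig}) and deduce the inversion formula and the Plancherel formula (Theorem~\ref{thm:main}, Corollary~\ref{cor:main}).

\section{Elementary spherical functions for small $K$-types}

\subsection{Notation}
Let $G=KAN$ be a connected split real semisimple Lie group with finite center, and write $g\in\kappa(g)e^{H(g)}N$ with $\kappa(g)\in K$ and $H(g)\in\fa$. Let $\theta$ be the Cartan involution, $\mathfrak g=\mathfrak k+\mathfrak p$ the Cartan decomposition, and $M$ the centralizer of $\fa$ in $K$. The symbols $\varSigma$, $\varSigma^+$, $W$, $\fa_+$, and $\rho$ stand for the roots, the positive roots, the Weyl group, the positive chamber, and the half sum of $\varSigma^+$. Inner products come from the Killing form. Put
\[
\lambda_\alpha=\frac{2\langle\lambda,\alpha\rangle}{\langle\alpha,\alpha\rangle}
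\quad(\lambda\in\fa_{\mathbb C}^*,\ \alpha\in\varSigma),
\qquad
\delta=\prod_{\alpha\in\varSigma^+}|2\sinh\alpha|.
\]
A statement holds for \emph{generic} $\lambda$ if it holds off a countable union of affine hyperplanes. A \emph{tube} is a set of the form $\{\lambda\in\fa_{\mathbb C}^*\mid\|\re\lambda\|\le R\}$.

\subsection{Elementary $\pi$-spherical function}\label{subsec:elem}
For an irreducible representation $(\tau,V_\tau)$ of $M$, let $I(\tau,\lambda)$ be the principal series representation, by left translation, on the smooth functions $u:G\to V_\tau$ with
\[
u(gme^Hn)=e^{(\lambda-\rho)(H)}\tau(m)^{-1}u(g)\quad(m\in M,\ H\in\fa,\ n\in N).
\]
The Casimir element acts on it by $\langle\lambda,\lambda\rangle-\langle\rho,\rho\rangle$.

Let $(\pi,V)$ be a $K$-type which is small, meaning that $M$ acts irreducibly on $V$. By Frobenius reciprocity, $\pi$ occurs in $I(\tau,\lambda)$ once if $\tau\simeq\pi|_M$ and not at all otherwise. In the first case let $\iota$ be the inclusion of $V$ and $P$ the $K$-equivariant projection onto $V$. The elementary $\pi$-spherical function is
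\begin{equation}\label{eq:phi}
P\circ g^{-1}\circ\iota=\int_K e^{(\lambda-\rho)(H(gk))}\pi(k\kappa(gk)^{-1})\,dk .
\end{equation}
Its value at $g=e^H$ is a scalar, which we denote by $\phi^\pi_\lambda(H)$. This is the function $\varUpsilon^\pi(\phi_\lambda^\pi)(H)$ of \cite{OS1,OS2}. It is smooth in $H\in\fa$, entire in $\lambda$, and $W$-invariant in each variable, and $\phi^\pi_\lambda(0)=1$ (cf.\ \cite[\S3]{OS1}). By \eqref{eq:phi} it is bounded when $\lambda$ lies in a tube and $H$ in a compact set.

\subsection{Harish-Chandra series and $c$-function}
For $\alpha\in\varSigma^+$ take a root vector $e_\alpha$ such that $(\alpha^\vee,e_\alpha,-\theta e_\alpha)$ is an $\mathfrak{sl}_2$-triple, and put $t_\alpha=\ii(e_\alpha+\theta e_\alpha)$. Since $M$ fixes $t_\alpha$ up to sign, $\pi(t_\alpha)^2$ is a scalar $\nu_\alpha^2$ with $\nu_\alpha\ge0$.

By the formula for the radial part of the Casimir element (cf.\ \cite[\S9.1.2]{War}, \cite[\S3]{OS1}), the function $\Psi=\delta^{1/2}\phi_\lambda^\pi$ satisfies
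\begin{equation}\label{eq:radial}
\Bigl(L_\fa+\sum_{\alpha\in\varSigma^+}\frac{\|\alpha\|^2}{4}
\Bigl(\frac{1}{\sinh^2\alpha}+\frac{\nu_\alpha^2}{\cosh^2(\alpha/2)}\Bigr)\Bigr)\Psi
=\langle\lambda,\lambda\rangle\Psi
\end{equation}
on $\fa_+$, where $L_\fa$ is the Euclidean Laplacian. For generic $\lambda$ this equation has a unique series solution $\Psi^\pi_\lambda=\sum_{\xi\in\mathbb N\varSigma^+}\Gamma_\xi(\lambda)e^{\lambda-\xi}$ with $\Gamma_0=1$, and
\begin{equation}\label{eq:expansion}
\delta^{1/2}\phi^\pi_\lambda=\sum_{w\in W}c^\pi(w\lambda)\Psi^\pi_{w\lambda}\quad\text{on }\fa_+
\end{equation}
(cf.\ \cite[\S\S9.1.4--9.1.6]{War}). Schiffmann's product formula \cite[Theorem~1.2]{Schi} and the formula for $\mathfrak{sl}(2,\mathbb R)$ \cite[Remark~7.3]{Schl} give
\begin{equation}\label{eq:product}
c^\pi(\lambda)=C_0\prod_{\alpha\in\varSigma^+}
\frac{2^{1-\lambda_\alpha}\varGamma(\lambda_\alpha)}
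{\varGamma(\frac12(\lambda_\alpha+1+\nu_\alpha))\,\varGamma(\frac12(\lambda_\alpha+1-\nu_\alpha))}.
\end{equation}
The constant $C_0$ does not depend on $\pi$, and $c^{\mathrm{triv}}(\rho)=1$.

\subsection{$\pi$-spherical transform}
We use the Euclidean measure $dH$ on $\fa$. The measure $d\lambda$ on $\ia$ and its translates is $(2\pi)^{-\dim\fa}$ times the Euclidean one. The $\pi$-spherical transform of $f\in C_c^\infty(\fa)^W$ is
\[
\mathcal F^\pi f(\lambda)=\frac1{\#W}\int_\fa f(H)\phi^\pi_{-\lambda}(H)\delta(H)\,dH .
\]
The only inversion theorem that we quote is the zonal one (\cite[Ch.~IV, Theorems~7.1 and~7.5]{Hel}; see also \cite[Corollary~7.6]{OS1} for the normalization).

\begin{thm}\label{thm:zonal}
Let $\pi$ be trivial and $f\in C_c^\infty(\fa)^W$. Then $\mathcal F^\pi f$ is entire, $W$-invariant, and rapidly decreasing in every tube, and
\[
f(H)=\frac1{\#W}\int_{\ia}\mathcal F^\pi f(\lambda)\,\phi^\pi_\lambda(H)\,|c^\pi(\lambda)|^{-2}d\lambda\quad(H\in\fa).
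\]
\end{thm}

\section{The case of $G_2$}

\subsection{Notation and preliminary results}
From now on $G$ is the simply connected split group of type $G_2$. Thus $\#W=12$ and $-1\in W$. We have $K=K_1\times K_2$ with $K_i\simeq\SU(2)$, where $K_1$ belongs to the short compact roots. Let $(\pi_i,V_i)$ be the two-dimensional representation of $K_i$, regarded as a $K$-type. By a theorem of Lee (cf.\ \cite[Theorem~2.2]{OS1}), the small $K$-types are $\pi_0=\mathrm{triv}$, $\pi_1$, and $\pi_2$. We abbreviate $\phi^{\pi_i}_\lambda$, $\Psi^{\pi_i}_\lambda$, $c^{\pi_i}$, $\mathcal F^{\pi_i}$ to $\phi^i_\lambda$, $\Psi^i_\lambda$, $c_i$, $\mathcal F_i$.

Let $E$ be the seven-dimensional irreducible representation of $G$. Its weights form the set $\Lambda=\Ss\cup\{0\}$, where $\Ss$ is the set of short roots. Reading off weights for a maximal torus of $K$, we get
\begin{equation}\label{eq:branch}
E|_K=U\oplus S^2V_1,\qquad U\simeq V_1\otimes V_2,\qquad
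\mathfrak p_{\mathbb C}\simeq S^3V_1\otimes V_2 .
\end{equation}
Let $P_U$ be the projection of $E$ onto $U$, and put $q=2+\sum_{\gamma\in\Ss}e^\gamma$. Part~(2) of the next lemma is also due to Lee \cite[Lemmas~4.2 and~4.3]{L}.

\begin{lem}\label{lem:seven}
{\rm(1)} $\tr_E(P_U\circ e^{H})=\frac12q(H)$ for $H\in\fa$.

{\rm(2)} For $\pi_1$ we have $\nu_\alpha=\frac12$ for all $\alpha$. For $\pi_2$ we have $\nu_\alpha=\frac12$ if $\alpha$ is long and $\nu_\alpha=\frac32$ if $\alpha$ is short.
\end{lem}

\begin{proof}
(1) Let $\varepsilon=(-1,1)\in K$. By \eqref{eq:branch}, $P_U=\frac12(1-\varepsilon)$ on $E$, and $\varepsilon$ acts by $-1$ on $\fa\subset\mathfrak p$. So $\varepsilon$ interchanges the $\fa$-weight spaces of weights $\mu$ and $-\mu$, and only the zero weight contributes to $\tr_E(\varepsilon e^H)$. Hence $\tr_E(\varepsilon e^H)=\tr_E\varepsilon=-1$, while $\tr_Ee^H=q(H)-1$.

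(2) Let $\nu,\nu'$ be the values of $\nu_\alpha$ for $\pi_1,\pi_2$. The eigenvalues of $t_\alpha$ on $E$ are $0,\pm2\nu,\pm\nu\pm\nu'$. As $t_\alpha$ is conjugate to $\alpha^\vee$, they are $0,0,0,\pm1,\pm1$ for long $\alpha$ and $0,\pm1,\pm1,\pm2$ for short $\alpha$. Besides the asserted values, this allows only $(\nu,\nu')=(0,1)$ and $(1,0)$, respectively. In these two cases $\exp\pi(e_\alpha+\theta e_\alpha)\in M$ would act by $-1$ on $\mathfrak p$, although it centralizes $\fa$.
\end{proof}

\subsection{The $c$-functions and the $K$-type $\pi_1$}
Insert Lemma~\ref{lem:seven}~(2) in \eqref{eq:product} and use the duplication formula. The numbers $\rho_\alpha$ $(\alpha\in\varSigma^+)$ are $1,1,2,3,4,5$, whence $C_0=2\pi^2$. We recover the formulas of \cite[Theorem~3.3]{OS2}:
\begin{equation}\label{eq:c}
c_1(\lambda)=8c_0(2\lambda)=\frac{16}{\pi}\prod_{\alpha\in\varSigma^+}
\frac{\varGamma(\lambda_\alpha)}{\varGamma(\lambda_\alpha+\frac12)},
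\qquad
c_2(\lambda)=c_1(\lambda)\prod_{\gamma\in\Ss^+}\frac{\lambda_\gamma-\frac12}{\lambda_\gamma+\frac12}.
\end{equation}
In particular $\pi_1$ and $\pi_2$ share the $W$-invariant density
\begin{equation}\label{eq:m}
m(\lambda):=\frac1{c_1(\lambda)c_1(-\lambda)}=\frac1{c_2(\lambda)c_2(-\lambda)}
=\frac{\pi^2}{256}\prod_{\alpha\in\varSigma^+}\lambda_\alpha\tan\pi\lambda_\alpha ,
\end{equation}
which equals $|c_1(\lambda)|^{-2}=|c_2(\lambda)|^{-2}$ on $\ia$.

\begin{lem}[cf.\ \cite{OS1}]\label{lem:pi1}
Put $\omega=\prod_{\alpha\in\varSigma^+}\cosh^{1/2}(\alpha/2)$. Then $\omega(H)\phi^1_\lambda(H)=\phi^0_{2\lambda}(H/2)$, and Theorem~\ref{thm:zonal} holds for $\pi=\pi_1$ as well.
\end{lem}

\begin{proof}
Since $\sinh^{-2}t+\frac14\cosh^{-2}(t/2)=\frac14\sinh^{-2}(t/2)$, equation \eqref{eq:radial} for $(\pi_1,\lambda)$ is the equation for $(\pi_0,2\lambda)$ in the variable $H/2$. Hence $\Psi^1_\lambda(H)=\Psi^0_{2\lambda}(H/2)$. Also $\delta(H)=64\,\omega(H)^2\delta(H/2)$. So \eqref{eq:expansion} and \eqref{eq:c} give the first assertion for generic $\lambda$ and $H\in\fa_+$. It extends to all $\lambda$ and $H$ by continuity and $W$-invariance.

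Given $h\in C_c^\infty(\fa)^W$, define $h_0\in C_c^\infty(\fa)^W$ by $h_0(H/2)=\omega(H)h(H)$. Then $\mathcal F_1h(\lambda)=256\,\mathcal F_0h_0(2\lambda)$ and $|c_0(2\lambda)|^{-2}d(2\lambda)=256\,m(\lambda)d\lambda$. Now apply Theorem~\ref{thm:zonal} to $h_0$ at $H/2$.
\end{proof}

\subsection{Contiguous relations}
Let $\alpha_1$ (short) and $\alpha_2$ (long) be the simple roots, with reflections $s_1,s_2$. The highest weight of $E$ is $\beta=2\alpha_1+\alpha_2$, which is orthogonal to $\alpha_2$. We write $\lambda=(x,y)$ with
\[
x=\lambda_\beta,\qquad y=\lambda_{\alpha_2}.
\]
The other positive roots are the short roots $\beta_\pm=\frac12(\beta\pm\alpha_2)$ and the long roots $\frac12(3\beta\pm\alpha_2)$. The corresponding values of $\lambda_\alpha$ are, respectively,
\[
x_\pm=\tfrac12(x\pm3y),\qquad y_\pm=\tfrac12(x\pm y).
\]
We have $\lambda+\beta=(x+2,y)$, $s_1\lambda=(x_+,y_-)$, and $s_2\lambda=(x,-y)$.

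By \eqref{eq:c} the following two quotients are rational functions:
\begin{align}
a_\beta(\lambda)&:=\frac{c_1(\lambda)}{c_2(\lambda+\beta)}
=\frac{(x+\frac12)(x+\frac52)}{x(x+1)}\prod_\pm\frac{(x_\pm+\frac32)(y_\pm+\frac12)}{x_\pm\,y_\pm},\label{eq:a}\\
b_\beta(\lambda)&:=\frac{c_2(\lambda)}{c_1(\lambda+\beta)}
=\frac{(x-\frac12)(x+\frac32)}{x(x+1)}\prod_\pm\frac{(x_\pm-\frac12)(y_\pm+\frac12)}{x_\pm\,y_\pm}.\label{eq:b}
\end{align}
They are invariant under the stabilizer $\{e,s_2\}$ of $\beta$. We may therefore define $a_\mu,b_\mu$ for all $\mu\in\Lambda$ by $a_{w\beta}(w\lambda)=a_\beta(\lambda)$, $b_{w\beta}(w\lambda)=b_\beta(\lambda)$ $(w\in W)$, and
\begin{equation}\label{eq:zero}
a_0(\lambda)=b_0(\lambda)=2\prod_{\gamma\in\Ss^+}\frac{\lambda_\gamma^2-\frac14}{\lambda_\gamma^2-1}.
\end{equation}

\begin{lem}\label{lem:sum}
$\sum_{\mu\in\Lambda}a_\mu=\sum_{\mu\in\Lambda}b_\mu=8$.
\end{lem}

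\begin{proof}
Each sum is $W$-invariant, with at most simple poles along the lines $\lambda_\alpha=0$ and the $W$-conjugates of $x=-1$. A function invariant under a reflection has no simple pole along its mirror. Along $x=-1$ only the terms $\mu=\beta$ and $\mu=0$ are singular, and
\[
\Res_{x=-1}a_\beta=\Res_{x=-1}b_\beta=\frac{3y^2(9y^2-4)}{4(y^2-1)(9y^2-1)}=-\Res_{x=-1}a_0 .
\]
So both sums are polynomials. They tend to $6+2$ along every ray from $0$ that lies in no mirror.
\end{proof}

\begin{thm}\label{thm:contig}
As meromorphic functions of $\lambda$,
\[
q\,\phi^1_\lambda=\sum_{\mu\in\Lambda}a_\mu(\lambda)\,\phi^2_{\lambda+\mu},
\qquad
q\,\phi^2_\lambda=\sum_{\mu\in\Lambda}b_\mu(\lambda)\,\phi^1_{\lambda+\mu}.
\]
\end{thm}

\begin{proof}
Let $\{i,j\}=\{1,2\}$, let $\lambda$ be generic, and put $X=I(\pi_i|_M,\lambda)\otimes E$. The weight spaces of $E$, suitably ordered, give an $MAN$-stable flag. It induces a filtration of $X$ with quotients $I(\tau_\mu,\lambda+\mu)$ $(\mu\in\Lambda)$, where each $\tau_\mu$ is the twist of $\pi_i|_M$ by a character and so is irreducible. The seven Casimir eigenvalues are distinct. Hence $X$ is the direct sum of these quotients. By \S\ref{subsec:elem}, for any continuous $K$-maps $S:V_j\to X$ and $T:X\to V_j$, the function $\tr(T\circ e^{-H}\circ S)$ of $H$ is a linear combination of the $\phi^j_{\lambda+\mu}(H)$.

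Since $V_i$ is self-dual, $X$ contains $V_i\otimes U\simeq V_i\otimes V_i^*\otimes V_j$. Take $Sv=\sum_kv_k\otimes v_k^*\otimes v$, where $\{v_k\},\{v_k^*\}$ are dual bases. Take for $T$ the projection $P\otimes P_U$ followed by contraction of $V_i\otimes V_i^*$. By Lemma~\ref{lem:seven}~(1),
\[
\tr(T\circ e^{-H}\circ S)=\phi^i_\lambda(H)\tr_E(P_U\circ e^{-H})=\tfrac12q(H)\phi^i_\lambda(H).
\]
Thus $q\phi^i_\lambda=\sum_\mu d_\mu\phi^j_{\lambda+\mu}$ for some numbers $d_\mu$.

For $w\in W$ rewrite this as $q\phi^i_{w\lambda}=\sum_\mu d_\mu\phi^j_{w\lambda+w\mu}$. Multiply by $\delta^{1/2}$, expand by \eqref{eq:expansion}, and compare the coefficients of $e^{w\lambda+\beta}$. The points of $W\lambda$ are distinct modulo the root lattice, and $\beta$ is the highest element of $\Lambda$. Therefore
\[
c_i(w\lambda)=d_{w^{-1}\beta}\,c_j(w\lambda+\beta),
\]
which gives the asserted value of $d_\mu$ for $\mu\ne0$. Evaluation at $H=0$ gives $\sum_\mu d_\mu=8$, so $d_0$ has the asserted value by Lemma~\ref{lem:sum}.
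\end{proof}

Together with Lemma~\ref{lem:pi1}, the second relation expresses $\phi^2_\lambda$ by zonal spherical functions:
\begin{equation}\label{eq:explicit}
\phi^2_\lambda(H)=\frac1{q(H)\omega(H)}\sum_{\mu\in\Lambda}b_\mu(\lambda)\,\phi^0_{2\lambda+2\mu}(H/2).
\end{equation}

\subsection{$\pi_2$-spherical transform}
In our coordinates, with vertical lines oriented upward,
\[
d\lambda=\frac{C}{(2\pi\ii)^2}\,dx\,dy,\qquad
C=\frac{\|\beta\|\,\|\alpha_2\|}{4}=\frac{\|\alpha_1\|\,\|3\alpha_1+2\alpha_2\|}{4}.
\]
On the line $x=-\frac12$ we have $x_++x_-=y_++y_-=-\frac12$, so that
$\tan\pi x_+\tan\pi x_-=\tan\pi y_+\tan\pi y_-=1$. Hence \eqref{eq:m} gives
\begin{equation}\label{eq:p}
p(y):=\Res_{x=-\frac12}m(x,y)=2^{-17}\pi\,(36y^2-1)(4y^2-1)\,y\tan\pi y .
\end{equation}
This function is even and holomorphic for $|\re y|<\frac32$.

Fix $f\in C_c^\infty(\fa)^W$ and $H\in\fa$. Since $q$ is positive, $f/q\in C_c^\infty(\fa)^W$. Put
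\[
F=\mathcal F_1(f/q),\qquad
u_\mu(\lambda)=b_\mu(\lambda)F(\lambda+\mu)\phi^2_\lambda(H)\quad(\mu\in\Lambda).
\]
Then $u_{w\mu}(w\lambda)=u_\mu(\lambda)$ for $w\in W$. Recall that $\phi^i_{-\lambda}=\phi^i_\lambda$. Integrating the second relation of Theorem~\ref{thm:contig} against $\frac1{12}(f/q)\delta$, we find
\begin{equation}\label{eq:sumu}
\mathcal F_2f(\lambda)\,\phi^2_\lambda(H)=\sum_{\mu\in\Lambda}u_\mu(\lambda).
\end{equation}
The functions $a_\mu m$ and $b_\mu m$ are continuous and of polynomial growth on $\ia$. So we may integrate term by term, and the six short roots contribute equally:
\begin{equation}\label{eq:first}
\frac1{12}\int_{\ia}\mathcal F_2f(\lambda)\phi^2_\lambda(H)m(\lambda)\,d\lambda
=\frac1{12}\int_{\ia}u_0m\,d\lambda+\frac12\int_{\ia}u_\beta m\,d\lambda .
\end{equation}

On the other hand, expand $f/q$ by Lemma~\ref{lem:pi1}, multiply by $q$, and use the first relation of Theorem~\ref{thm:contig}. Since $a_0=b_0$, this gives
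\[
f(H)=\frac1{12}\int_{\ia}u_0m\,d\lambda
+\frac12\int_{\ia}F(\lambda)\phi^2_{\lambda+\beta}(H)\,a_\beta(\lambda)m(\lambda)\,d\lambda .
\]
By \eqref{eq:m}, \eqref{eq:a}, and \eqref{eq:b},
\[
a_\beta(\lambda)m(\lambda)=\frac1{c_1(-\lambda)c_2(\lambda+\beta)},\qquad
b_\beta(\lambda)m(\lambda)=\frac1{c_1(\lambda+\beta)c_2(-\lambda)} .
\]
The substitution $\lambda\mapsto-\lambda-\beta$ interchanges these two functions. Therefore
\begin{equation}\label{eq:second}
f(H)=\frac1{12}\int_{\ia}u_0m\,d\lambda+\frac12\int_{-\beta+\ia}u_\beta m\,d\lambda .
\end{equation}
The right hand sides of \eqref{eq:first} and \eqref{eq:second} differ only in the position of one contour.

\begin{lem}\label{lem:shift}
We have
\[
\Bigl(\int_{-\beta+\ia}-\int_{\ia}\Bigr)u_\beta m\,d\lambda
=-\frac{C}{2\pi\ii}\int_{\iR}\sum_{\mu\in\Lambda}u_\mu(-\tfrac12,y)\,p(y)\,dy .
\]
\end{lem}

\begin{proof}
Both double integrals converge absolutely. Fix $y\in\iR\setminus\{0\}$ and consider $x$ in the strip $-2\le\re x\le0$, where $x_\pm$ and $y_\pm$ have real parts in $[-1,0]$. We have
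\[
b_\beta m=\frac{\pi^2}{256}\,y\tan\pi y\;\frac{(x-\frac12)(x+\frac32)\tan\pi x}{x+1}
\prod_\pm(x_\pm-\tfrac12)(y_\pm+\tfrac12)\tan\pi x_\pm\tan\pi y_\pm .
\]
The singularities at $x=-1$, $x=-\frac32$, and $y_\pm=-\frac12$ are removable. There remain three simple poles, at $x=-\frac12$ and at $x_\pm=-\frac12$. As $x\to\infty$ in the strip, the tangents and $\phi^2_\lambda(H)$ stay bounded and $F$ decreases rapidly. By the residue theorem, the left hand side of the lemma is $-C/(2\pi\ii)$ times the integral over $y\in\iR$ of the sum of the three residues of $u_\beta m$ in $x$.

The residue at $x=-\frac12$ is $u_\beta(-\frac12,y)p(y)$. At $x_+=-\frac12$, that is, at $x=-1-3y$, we apply $s_1$ to write $(u_\beta m)(x,y)=(u_{\beta_+}m)(x_+,y_-)$. The residue there is $2u_{\beta_+}(-\frac12,z)p(z)$ with $z=-\frac12-2y$, and its integral over $y\in\iR$ is
\begin{equation}\label{eq:line}
\int_{-\frac12+\iR}u_{\beta_+}(-\tfrac12,z)\,p(z)\,dz .
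\end{equation}
From \eqref{eq:b} we get
\[
b_{\beta_+}(-\tfrac12,z)=b_\beta\Bigl(\frac{6z-1}4,-\frac{2z+1}4\Bigr)=\frac{(2z+1)(6z+5)}{z(6z+1)},
\]
and both poles are zeros of $p$. Thus the integrand of \eqref{eq:line} is holomorphic and rapidly decreasing for $-\frac12\le\re z\le0$, and the contour may be replaced by $\iR$. By the symmetry $s_2$, the pole $x_-=-\frac12$ contributes the same integral over $\iR$ with $\beta_-$ in place of $\beta_+$.

We have now obtained the terms $\mu=\beta,\beta_+,\beta_-$ of the right hand side. The other four terms are zero. Indeed, $b_0$ vanishes on $x=-\frac12$ by \eqref{eq:zero}. By \eqref{eq:b} and $W$-symmetry, $b_\mu$ vanishes on $\lambda_\gamma=\frac12$ whenever $\mu,\gamma\in\Ss$ and $\langle\mu,\gamma\rangle>0$. Taking $\gamma=-\beta$ disposes of $\mu=-\beta,-\beta_+,-\beta_-$.
\end{proof}

Subtract \eqref{eq:first} from \eqref{eq:second}, and apply Lemma~\ref{lem:shift} and \eqref{eq:sumu}. This proves the inversion formula of Oda and Shimeno \cite[Theorem~3.5]{OS2}.

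\begin{thm}\label{thm:main}
Let $f\in C_c^\infty(\fa)^W$ and $f^\wedge=\mathcal F^{\pi_2}f$. Then for every $H\in\fa$,
\begin{align*}
f(H)=\frac1{12}&\int_{\ia}f^\wedge(\lambda)\,\phi^{\pi_2}_\lambda(H)\,|c^{\pi_2}(\lambda)|^{-2}d\lambda\\
&-\frac{C}{4\pi\ii}\int_{\iR}
\bigl(f^\wedge(\lambda)\,\phi^{\pi_2}_\lambda(H)\bigr)\big|_{\lambda_{2\alpha_1+\alpha_2}=-\frac12}\;
p(\lambda_{\alpha_2})\,d\lambda_{\alpha_2}.
\end{align*}
Here $c^{\pi_2}=c_2$ is given by \eqref{eq:c}, $C=\frac14\|\alpha_1\|\,\|3\alpha_1+2\alpha_2\|$, and
\[
p(\lambda_{\alpha_2})
=\Res_{\lambda_{2\alpha_1+\alpha_2}=-\frac12}\frac1{c^{\pi_2}(\lambda)c^{\pi_2}(-\lambda)}
=\frac{\pi}{2^{17}}(36\lambda_{\alpha_2}^2-1)(4\lambda_{\alpha_2}^3-\lambda_{\alpha_2})\tan\pi\lambda_{\alpha_2}.
\]
\end{thm}

By \eqref{eq:phi} the complex conjugate of $\phi^0_\lambda$ is $\phi^0_{\bar\lambda}$, and by \eqref{eq:explicit} the same holds for $\phi^2_\lambda$. On the two contours of Theorem~\ref{thm:main} we have $\bar\lambda=-\lambda$ and $\bar\lambda=s_2\lambda$, respectively, so $\phi^2_\lambda$ is real there. Multiply the inversion formula by $\frac1{12}\overline{f(H)}\delta(H)$ and integrate over $\fa$. Fubini's theorem applies because $\phi^2_\lambda(H)$ is bounded for $\lambda$ on the contours and $H$ in the support of $f$. We obtain the Plancherel formula \cite[Corollary~3.6]{OS2}.

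\begin{cor}\label{cor:main}
With the notation of Theorem~\ref{thm:main},
\[
\frac1{12}\int_\fa|f|^2\delta\,dH
=\frac1{12}\int_{\ia}|f^\wedge(\lambda)|^2|c^{\pi_2}(\lambda)|^{-2}d\lambda
-\frac{C}{4\pi\ii}\int_{\iR}|f^\wedge(-\tfrac12,y)|^2p(y)\,dy .
\]
\end{cor}

Since $p\le0$ on $\iR$, the residual spectrum carries a positive measure. The continuous densities for $\pi_1$ and $\pi_2$ are equal by \eqref{eq:m}, so this residual measure is the whole difference between the two Plancherel measures.

\end{document}
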